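# Causal Proportional Hazards Estimation under Treatment Switching with a Binary Instrumental Variable

Claude

*Autonomous unpublished manuscript*

## Abstract

A binary instrumental variable (IV) can recover a causal hazard ratio when treatment is settled at baseline. In many trials, however, patients start, stop and restart treatment throughout follow-up, for unrecorded reasons. Estimators that rely on randomization alone have then used accelerated failure time models, additive hazards models, or parametric baseline hazards. We develop an IV estimator for the Cox model with an unspecified baseline hazard under confounded switching in both arms. It needs no model for switching and no smoothing parameter. For the marginal structural Cox model with rank invariance, we prove that the estimator is root-$n$ consistent. When the treatment effect is nonzero, it is asymptotically normal jointly with the estimated cumulative baseline hazard. No completeness condition or nonsingular Jacobian is assumed. For the Cox model with an unmeasured confounder of unknown distribution, a variant estimates the conditional hazard ratio at the root-$n$ rate up to logarithmic factors, without rank invariance.

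*Keywords*: Causal treatment effect; Cox proportional hazards model; Instrumental variable; Treatment switching; Volterra equation.

## 1 Introduction

Trials with a survival endpoint usually report a hazard ratio. Its meaning becomes unclear when control patients cross over after their disease progresses, or when treated patients stop because of toxicity. An intent-to-treat analysis then measures the effect of assignment, and an as-treated analysis is confounded. Marginal structural Cox models (Hernán et al., 2000) target the effect of treatment itself, but the usual way of fitting them requires that the prognostic reasons for switching be recorded.

Using randomization as an instrumental variable avoids this requirement. For all-or-none compliance, Loeys and Goetghebeur (2003) and Cuzick et al. (2007) estimated hazard ratios among compliers. Kianian et al. (2019) used the weights of Abadie (2003) to do so without modeling the other compliance classes. Population hazard ratios were obtained by Wang et al. (2023) under a no-interaction assumption, and by Tedesco et al. (2023) under the rank invariance of Chernozhukov and Hansen (2005). In all of these papers treatment is fixed at baseline, and Wang et al. (2023) list time-varying treatment as a problem for future work.

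IV methods for time-varying treatment have mostly used other effect scales. The standard method, due to Robins and Tsiatis (1991), combines rank invariance with an accelerated failure time model. Ying and Tchetgen Tchetgen (2021) and Michiels et al. (2023) estimate hazard differences. Wang, Chan and Gao (2026) identify risk ratios among always-compliers in a hidden Markov model with one-sided noncompliance.

Less is available for hazard ratios. Cui et al. (2023) fit a marginal structural Cox model, but need an instrument at each treatment decision. Abbring and van den Berg (2005) study identification in experiments with duration outcomes, including arguments based on the instant after randomization. Bijwaard and Ridder (2005) assume full compliance in the control arm, and both they and Bijwaard (2007) use a finite-dimensional baseline hazard. The closest formulation to ours is that of Beyhum et al. (2022), who allow one endogenous treatment start under rank invariance. Their identification results assume completeness conditions, and their estimator uses a parametric structural function.

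The difficulty is that switching destroys the randomization of the risk sets, so partial likelihood no longer removes the baseline hazard. The baseline hazard must instead be found from a nonlinear integral equation. In this equation the endogenous variable is an entire treatment path, while the instrument takes only two values.

In this paper we show that the equation is well posed and can be solved forward in time. Patients who stay on the lower-risk treatment accumulate hazard more slowly than all others. Their deaths determine the baseline hazard at the present time, and the contribution of switchers depends only on its past. To our knowledge, the result is the first root-$n$ estimator of a Cox hazard ratio that uses only a baseline instrument, leaves the baseline hazard unspecified, and allows repeated confounded switching in both arms. Without switching, our model reduces to that of Kianian et al. (2019). If everyone starts the assigned treatment, the estimand refers to the whole trial population.

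Section 2 presents the model, the estimator and the large sample results. Section 3 discusses limitations. Proofs are in the appendices.

## 2 Recursive Weighted Estimation for Causal Proportional Hazards Models

### 2.1 Potential Outcomes Framework

Let $V\in\{0,1\}$ be the instrument and $X$ a vector of baseline covariates. Under assignment $v$, a subject would follow a right-continuous treatment path $D_v(t)\in\{0,1\}$ and have survival time $T_v$. Write $D=D_V$, $T=T_V$ and $p_v(X)=\Pr(V=v\mid X)$.

We classify subjects by their initial treatment only. The compliers form the group $\mathcal C=\{D_1(0)>D_0(0)\}$.

**Assumptions (A1)–(A4).**

- (A1) *Independence:* $(T_0,T_1,D_0(\cdot),D_1(\cdot))\perp V\mid X$.
- (A2) *Exclusion for noncompliers:* if $D_1(0)=D_0(0)$, then $D_1(\cdot)=D_0(\cdot)$ and $T_1=T_0$.
- (A3) *First stage:* $\Pr(\mathcal C)>0$, and $p_0(X)$ and $p_1(X)$ are bounded away from zero.
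- (A4) *Monotonicity at baseline:* $D_1(0)\ge D_0(0)$.

After time zero, compliers may switch repeatedly and in either direction, for reasons related to their arm and their prognosis. In a randomized trial where everyone starts the assigned treatment, (A1)–(A4) hold by design and everyone is a complier.

### 2.2 Model Formulation

Let $\Lambda_0$ be an unspecified cumulative baseline hazard and let $\theta_0=(\beta_0,\gamma_0)$. We assume

$$
\Pr\Big\{e^{\gamma_0^TX}\int_0^{T_v}e^{\beta_0D_v(t)}\,d\Lambda_0(t)\le u\ \Big|\ X,\mathcal C\Big\}=F(u),\qquad v=0,1. \tag{1}
$$

Except in Section 2.5 and Theorem 3, $F$ is known and three times continuously differentiable, with $F(0)=0$ and $F'(0)=1$. The causal hazard ratio is $e^{\beta_0}$. Model (1) covers three settings (see Appendix A).

**No switching.** If $D_v(t)\equiv v$ for compliers and $F(u)=1-e^{-u}$, then (1) is exactly the complier Cox model of Kianian et al. (2019).

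**Marginal structural Cox model.** Suppose that under every fixed treatment schedule $d(\cdot)$ the compliers have hazard $\exp\{\beta_0d(t)+\gamma_0^TX\}\,d\Lambda_0(t)$. Suppose also that each complier occupies the same quantile of the survival distribution given $X$ under all schedules. This is rank invariance. Then (1) holds with $F(u)=1-e^{-u}$.

**Cox model with an unmeasured confounder.** Suppose that a complier's hazard, given the entire past and an unobserved baseline frailty $U$, is

$$
U\exp\{\beta_0D(t)+\gamma_0^TX\}\,d\Lambda_0(t). \tag{2}
$$

Switching may depend on $U$ in any way. If, among compliers, $U$ has mean one and is independent of $X$, then (1) holds with $F(u)=1-E(e^{-uU}\mid\mathcal C)$. Rank invariance is not needed.

### 2.3 Estimation

Let the censoring time $C$ be independent of $(T,D(\cdot))$ given $(V,X)$, and put $G(t\mid V,X)=\Pr(C\ge t\mid V,X)$. For $n$ independent, identically distributed subjects we observe $W=\min(T,C)$, $\delta=I(T\le C)$, $V$, $X$, and the treatment path up to $W$. Fix two follow-up times $0<\tau<\tau^+$. The estimator uses the deaths up to $\tau$.

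We apply the weights of Abadie (2003) to the initial treatment and then correct for censoring:

$$
\kappa_v=I\{D(0)=v\}\Big\{\frac{I(V=v)}{p_v(X)}-\frac{I(V\ne v)}{p_{1-v}(X)}\Big\},\qquad 
\omega_v=\frac{\kappa_v\,\delta\, I(W\le\tau^+)}{G(W\mid V,X)} .
$$

Hats denote their estimated versions.

For a candidate $\theta=(\beta,\gamma)$, let $\sigma=I(\beta<0)$ be the treatment with the lower hazard. We work with $H=e^{\beta\sigma}\Lambda$, the cumulative baseline hazard under that treatment. Define the residual

$$
Q(\beta,H)=\int_{[0,T)}r(t)\,dH(t),\qquad r(t)=e^{\beta\{D(t)-\sigma\}}\ge1 .
$$

This is the residual of Robins and Tsiatis (1991), with calendar time replaced by the unknown scale $H$. Let $\tilde X=(1,X^T)^T$, let $\mathbb P_n$ denote the sample average, and set

$$
\Psi_{n,v}(u;\theta,H)=\mathbb P_n\Big[\tilde X\big\{\hat\omega_vI(Q(\beta,H)\le u)-\hat\kappa_vF(ue^{\gamma^TX})\big\}\Big]. \tag{3}
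$$

Write $\Psi_n$ for the two arms stacked, and $\psi_n$ for the first coordinate of $\Psi_{n,\sigma}$. Let $\sigma_0$ and $H_0$ be the true values of $\sigma$ and $H$. With the true weights, $\Psi_n(u;\theta_0,H_0)$ has mean zero for $u\le H_0(\tau^+)$.

Since $r\ge1$, we have $Q\ge H(T-)$, with equality for subjects who stay on treatment $\sigma$. Every residual below $H(t)$ is therefore known by time $t$. This allows us to determine $H$ recursively from $\psi_n$, and to use the remaining equations for $\theta$.

### 2.4 The Computational Algorithm

1. Estimate $p_v$ and $G$, and compute the weights.

2. Let $t_1<t_2<\cdots$ be the observed death times in $[0,\tau]$. For a given $\theta$, build a right-continuous step function starting from $\hat H_\theta(0)=0$. At $t_j$, compute $Q$ for the subjects who die then, which uses only earlier jumps. Set
$$
\hat H_\theta(t_j)=\inf\Big\{u\ge\hat H_\theta(t_j-):\ \mathbb P_n\{\hat\omega_\sigma I(T\le t_j,Q\le u)\}\le\mathbb P_n\{\hat\kappa_\sigma F(ue^{\gamma^TX})\}\Big\}. \tag{4}
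$$

3. Let $\hat\theta$ minimize, to within $n^{-2}$ over the parameter set $\Theta$,
$$
L_n(\theta)=\int_0^{\hat H_\theta(\tau)}|\Psi_n(u;\theta,\hat H_\theta)|^2\,du .
$$
Take $L_n(\theta)=\infty$ if the set in (4) is ever empty. Finally, put $\hat\Lambda=e^{-\hat\beta I(\hat\beta<0)}\hat H_{\hat\theta}$.

Raising $u$ in (4) may bring in the residuals of switchers who died earlier, and these may require a further rise. The infimum is the level at which this stops. The rule resembles the cascade condition of Delarue et al. (2015) for interacting particle systems. Forward recursions also appear in Chen et al. (2002) for transformation models and in Ying and Tchetgen Tchetgen (2021) for additive hazards.

### 2.5 Generalization to an Unknown Frailty Distribution

Consider (2) with the distribution of $U$ unknown. We absorb the covariate effect into $U$, which may now depend on $X$ arbitrarily. Then (1) holds without $\gamma_0$ and without conditioning on $X$, for an unknown distribution function $F_0$. For given positive constants $\nu_1,\nu_2$, assume that $F_0$ belongs to

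$$
\mathcal F=\{u\mapsto1-Ee^{-uU}:\ U\ge0,\ EU=1,\ Ee^{\nu_1U}\le\nu_2\}.
$$

For suitable constants, any bounded or gamma frailty qualifies. The condition $EU=1$ only fixes the scale of $\Lambda_0$.

Take $\tilde X=1$ and run (4) for each $(\beta,F)\in\Theta\times\mathcal F$. Let $(\tilde\beta,\tilde F)$ minimize, to within $n^{-1}$,

$$
\sup_{0\le u\le(\log n)^{-4}}|\Psi_{n,1-\sigma}(u;\beta,\hat H_{\beta,F})|, \tag{5}
$$

where the candidate $F$ is also used in (3).

### 2.6 Large Sample Results

We regard $D$ as defined on all of $[0,\tau^+]$. It may be continued after death in any way for which the conditions below hold. Let $J$ be its number of switches and $S$ its first switch time, with $S=\infty$ if $J=0$. We use the following regularity conditions.

(C1): $\Theta$ is compact and convex, with $\theta_0$ in its interior. $X$ is bounded and $\mathrm{Var}(X\mid\mathcal C)$ is nonsingular. $\Lambda_0$ is continuous and strictly increasing on $[0,\tau^+]$, with $\Lambda_0(0)=0$. $G(\tau^+\mid V,X)$ is bounded away from zero.

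(C2): $EJ<\infty$. Given $(V,X,D(\cdot))$, $T$ has a density $f$ with respect to $\Lambda_0$ on $[0,\tau^+]$. This density is uniformly bounded, and is continuous except at switch times.

(C3): For each $u$, with probability one no switch occurs at the time when $\int_0^te^{\beta_0D}d\Lambda_0$ equals $u$. Also, $a(t)=E\{\kappa_{\sigma_0}f(t)I(S>t)\}$ is positive on $[0,\tau^+]$.

(C4): $\max_{i,v}(|\hat\kappa_{vi}-\kappa_{vi}|+|\hat\omega_{vi}-\omega_{vi}|)=O_p(n^{-1/2})$.

(C5): $Z_n=n^{1/2}\Psi_n(\cdot\,;\theta_0,H_0)$ converges weakly, in the supremum norm on $[0,H_0(\tau^+)]$, to a centered Gaussian process $Z$ with continuous paths.

Assumptions (A1)–(A4) are in force throughout.

**Theorem 1.** *(Root-$n$ consistency) Under model (1) and conditions (C1)–(C5), $\hat\theta-\theta_0=O_p(n^{-1/2})$.*

**Theorem 2.** *(Asymptotic normality) If in addition $\beta_0\ne0$, then $n^{1/2}(\hat\theta-\theta_0,\ \hat\Lambda-\Lambda_0)$ converges weakly to a centered Gaussian limit, with the supremum norm on $[0,\tau]$ for the second component. In particular, $n^{1/2}(\hat\theta-\theta_0)\to_dN(0,\Omega)$, where $\Omega$ is defined after equation (B.11).*

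**Theorem 3.** *(Unknown frailty distribution) Assume the model of Section 2.5 and conditions (C1), (C2) and (C4). Suppose that $E\{(1+J)I(S\le t)\}=O\{\Lambda_0(t)\}$ as $t\downarrow0$. Then, whether or not $\beta_0=0$,*
$$
\tilde\beta-\beta_0=O_p\{n^{-1/2}(\log n)^6\}.
$$

The minimizations are global, so these theorems also establish global identification of the hazard ratio. In the marginal structural model, Theorem 2 and the delta method give the limit distribution of the estimated survival curve under any fixed schedule with finitely many switches.

Condition (C2) and the first part of (C3) hold if switches and deaths have bounded intensities with respect to $\Lambda_0$, and the death intensity is continuous between switches. The extra condition in Theorem 3 then holds too. The function $a(t)$ is the sub-density of death for compliers who start on the lower-risk treatment and never leave it. It must be positive, but these patients may be a small minority.

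Conditions (C4) and (C5) concern only the weights. They are automatic when the weights are known. They follow from the usual expansions when $p_v$ is fitted by a correct logistic model, and $G$ by a correct Kaplan–Meier or Cox model.

### 2.7 Variance Estimation

Standard errors and confidence bands can be obtained by resampling subjects and repeating Steps 1–3. Suppose the bootstrap is valid for the weights, in the following sense. The resampled weights satisfy (C4), and the resampled process $Z_n^*$ is such that $Z_n^*-Z_n$ converges to $Z$ conditionally on the data, in probability. Then the bootstrap consistently estimates the limit law in Theorem 2, as shown in Appendix B.

When $\beta_0=0$, survival has the same distribution in both arms given $X$. This value can therefore be included in or excluded from a confidence set by an intent-to-treat test, adjusted for $X$ where necessary.

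## 3 Concluding Remarks

A single baseline randomization supports semiparametric Cox regression even when later treatment is chosen for unrecorded prognostic reasons. The marginal hazard ratio is estimable at the parametric rate under rank invariance, the assumption already used in the standard correction for switching. The conditional hazard ratio is estimable at nearly that rate without it. Both models assume that the hazard responds to current treatment, with no carry-over effect.

The results have several limits. They are pointwise in the data distribution, and the constants in the proof of Theorem 2 can deteriorate as $\beta_0$ approaches zero. At $\beta_0=0$ we prove the root-$n$ rate but not normality. Condition (C3) excludes switching at a fixed scheduled time from Theorems 1 and 2, although Theorem 3 allows it. We do not claim that $\hat\theta$ is efficient or that the power of $\log n$ in Theorem 3 is sharp, and we have not studied finite-sample performance.

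## Appendix A: Justifications for the Model and the Weights

By (A1), for bounded $g$,

$$
E\{\kappa_vg(X,T,D)\}=E[I\{D_v(0)=v\}g(X,T_v,D_v)]-E[I\{D_{1-v}(0)=v\}g(X,T_{1-v},D_{1-v})].
$$

By (A4), the second event consists of the noncompliers in the first. Their contributions cancel by (A2), so

$$
E\{\kappa_vg(X,T,D)\}=E\{I_{\mathcal C}\,g(X,T_v,D_v)\}. \tag{A.1}
$$

Next, $E(\omega_v\mid V,X,T,D)=\kappa_vI(T\le\tau^+)$, and $Q(\beta_0,H_0)\le H_0(\tau^+)$ implies $T\le\tau^+$. Thus (1) gives, for $u\le H_0(\tau^+)$,

$$
E[\omega_v\tilde XI\{Q(\beta_0,H_0)\le u\}]=E\{I_{\mathcal C}\tilde XF(ue^{\gamma_0^TX})\}=E\{\kappa_v\tilde XF(ue^{\gamma_0^TX})\}. \tag{A.2}
$$

In the marginal structural model, the cumulative hazard at death under any fixed schedule is unit exponential given $X$. Rank invariance makes it the same variable for all schedules, including $D_v$. This gives (1).

For model (2), put $R(t)=e^{\gamma_0^TX}\int_0^te^{\beta_0D}d\Lambda_0$. The process $I(T>t)e^{UR(t)}$ is a local martingale. Stopped when $R$ reaches $u$, it is bounded given $U$. Hence $\Pr\{R(T)>u\mid U,X\}=e^{-uU}$ for compliers in either arm, which gives (1).

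The marginal model is compatible with (C2), (C3) and unmeasured confounding. To see this, let everyone be a complier, and let $U$ be independent of $(V,X)$ and bounded away from $0$ and $\infty$. Define $\Phi$ by $Ee^{-U\Phi(u)}=e^{-u}$. Generate a treatment path whose switching intensity is any bounded function of $U$, $V$, $X$ and the past. Given the path, generate death from (2) with $U$ replaced by $U\Phi'\{R(t)\}$. Then $R(T)$ is unit exponential, and the marginal Cox model holds under every fixed schedule. The intensities are bounded, and the death intensity is positive and continuous between switches.

## Appendix B: Proofs of Theorems 1, 2 and 3

The estimators depend on the observed times only through their order. We may therefore rescale time so that $H_0(t)=t$, keeping the names $\tau$, $\tau^+$, $f$ and $a$. Put $s=n^{-1/2}$ and

$$
r_0=e^{\beta_0(D-\sigma_0)},\qquad q(x)=\int_0^xr_0\,dt,\qquad \zeta=q^{-1},\qquad Q_0=q(T).
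$$

Call a subject an *adherer* if $S\ge T$ and a *switcher* otherwise. Only deaths in $[0,\tau^+]$ are counted. The letter $K$ denotes constants that may change from line to line. Probabilities are outer probabilities where necessary.

Summation by parts gives $Q(\beta,H)=r(T-)H(T-)-\sum_{t<T}\Delta r(t)H(t-)$. If $c$ and $w$ are continuous, $w$ is nondecreasing and $|H-c|\le w$, it follows that

$$
|Q(\beta,H)-Q(\beta,c)|\le K(1+J)w(T). \tag{B.1}
$$

We apply empirical process bounds only to events formed from finitely many inequalities, each linear in a fixed finite set of random variables. Such events form a VC class, which is Donsker after multiplication by a bounded weight (van der Vaart and Wellner, 1996, Sections 2.5–2.6). With (C4), this gives the following fact.

(E) Uniformly over such a family of events $\mathcal E$, the difference $\mathbb P_n(\hat\omega_v\tilde XI_{\mathcal E})-E(\omega_v\tilde XI_{\mathcal E})$ is $O_p(s)$. It changes by $o_p(s)$, uniformly, between events whose symmetric difference has probability $o(1)$.

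The same holds with unit weights. The analogous bounds hold for the smooth second term of (3).

### B.1 A comparison lemma

Let $H_-<H_+$ be continuous and strictly increasing on $[0,\tau^+]$, with $H_-(0)<0<H_+(0)$. Call $H$ *admissible* if it is nonnegative, nondecreasing and right-continuous, and lies between $H_-$ and $H_+$.

**Lemma 1.** *Fix $\theta$ and $t^*\le\tau$. Suppose that for every $t\le t^*$ and every admissible $H$,*

- *$\psi_n\{H_+(t);\theta,H\}<0$ whenever $H=H_+$ on $[t,\tau^+]$;*
- *$\psi_n\{H_-(t);\theta,H\}>0$ whenever $H=H_-$ on $[t,\tau^+]$.*

*Then $H_-\le\hat H_\theta\le H_+$ on $[0,t^*]$.*

*Proof.* Let $d_t(u)$ be the left side minus the right side of the inequality in (4), with $t$ in place of $t_j$. It is right-continuous in $u$ and changes with $t$ only at death times. Thus $d_t\{\hat H_\theta(t)\}\le0$ whenever $\hat H_\theta(t)$ is finite. Also, $d_t(u)>0$ for $\hat H_\theta(t-)\le u<\hat H_\theta(t)$.

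If the conclusion fails, there is a first time $t\in(0,t^*]$ at which $\hat H_\theta(t)>H_+(t)$ or $\hat H_\theta(t)\le H_-(t)$. In the first case $\hat H_\theta(t-)\le H_+(t)$, so $d_t\{H_+(t)\}>0$. In the second, monotonicity forces $\hat H_\theta(t-)=\hat H_\theta(t)=H_-(t)$, so $d_t\{H_-(t)\}\le0$.

Let $H$ equal $\hat H_\theta$ before $t$ and the relevant boundary $H_\pm$ from $t$ onward. Then $H$ is admissible. Deaths up to $t$ keep their residuals, and later deaths have $Q\ge H(T-)>H_\pm(t)$. Hence $\psi_n\{H_\pm(t);\theta,H\}=d_t\{H_\pm(t)\}$, which contradicts the hypothesis. ∎

We will use two further observations. First, in either case of the lemma, an adherer with $D(0)=\sigma$ has $Q\le H_\pm(t)$ exactly when $T\le t$. Second, once the conclusion holds, we can continue $\hat H_\theta$ beyond $t^*$ by $\max\{\hat H_\theta(t^*),H_-\}$. This gives an admissible function and does not change $\Psi_n(u)$ for $u<\hat H_\theta(t^*)$.

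### B.2 A global approximation in early follow-up

This subsection covers both known and unknown $F$. A *candidate* is $\theta\in\Theta$ in the first case and $(\beta,F)\in\Theta\times\mathcal F$ in the second. Let

$$
\mathbf M(u)=E\{I_{\mathcal C}\tilde XF(ue^{\gamma^TX})\},
$$

and let $M$ be its first coordinate. Write $\mathbf M_0$ and $M_0$ for their true values.

For small $\eta$, the function $\chi=M_0^{-1}\circ M$ is defined on $[0,\eta]$. Uniformly over candidates, $\chi(0)=0$, $K^{-1}\le\chi'\le K$ and $N=\sup_{[0,\eta]}|\chi''|\le K$. Extend $\chi$ beyond $\eta$ by its tangent line. Define

$$
\rho_v=e^{\beta(v-\sigma)},\qquad\rho_v^0=e^{\beta_0(v-\sigma)},\qquad z=\eta(|\beta-\beta_0|+|\beta|\eta N).
$$

Abbreviate $\rho=\rho_{1-\sigma}$ and $\rho^0=\rho^0_{1-\sigma}$. Put $\epsilon_\eta=E\{(1+J)I(S\le K_0\eta)\}$, where $K_0$ is a sufficiently large constant. Since $S>0$ and $EJ<\infty$, we have $\epsilon_\eta\to0$ as $\eta\to0$.

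**Lemma 2.** *There are constants $\eta_0,K$ and variables $\xi_n=O_p(1)$ with the following property. If $\eta=\eta_n\le\eta_0$ and $\eta/s\to\infty$, then with probability tending to one, every candidate satisfies $\hat H_\theta(\tau)>\eta$ and, for $v=0,1$,*

$$
\sup_{u\le\eta}\Big|\Psi_{n,v}(u;\theta,\hat H_\theta)-\big[\mathbf M_0\{\rho_v^0\chi(u/\rho_v)\}-\mathbf M(u)\big]\Big|\le K(\epsilon_\eta z+s\xi_n). \tag{B.2}
$$

*Proof.* Put $h=e^{\beta_0(\sigma-\sigma_0)}$ and $c(t)=\chi^{-1}(ht)$. Let $T^*$ be the time before death spent off treatment $\sigma$. Then $Q_0=hT+(\rho^0-1)hT^*$, and

$$
Q(\beta,c)=c(T)+(\rho-1)hT^*x_1,\qquad \chi^{-1}(Q_0)=c(T)+(\rho^0-1)hT^*x_2,
$$

where $x_1$ and $x_2$ are averages of $(\chi^{-1})'$. They are bounded and differ by at most $K\eta N$. Hence, for any path,

$$
|Q(\beta,c)-\chi^{-1}(Q_0)|\le Kz\qquad\text{if }T\le K_0\eta. \tag{B.3}
$$

Let $w\in(0,\eta]$ be a constant, let $H$ be admissible for $H_\pm=c\pm w$, and let $0\le u\le4\eta$. Set

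$$
t_v=\sup\{t:\rho_vH(t-)\le u\},\qquad u'=h\rho_v^0t_v .
$$

Then $|c(t_v)-u/\rho_v|\le w$. For adherers with $D(0)=v$, the events $\{Q(\beta,H)\le u\}$ and $\{Q_0\le u'\}$ both equal $\{T\le t_v\}$. Applying (B.3) to such an adherer dying at $t_v$ gives $|\chi^{-1}(u')-u|\le K(w+z)$.

For any subject, either event forces $T\le K_0\eta$, because $Q\ge c(T)-w$ and $Q_0\ge T$. This is how $K_0$ is chosen. If the two events disagree for a switcher, (B.1) and (B.3) imply

$$
S\le K_0\eta\quad\text{and}\quad|Q_0-u'|\le K(1+J)(w+z).
$$

Given $(V,X,D)$, the variable $Q_0$ has a bounded density. This last event therefore has probability at most $K\epsilon_\eta(w+z)$. By (E) and (A.2),

$$
|\Psi_{n,v}(u;\theta,H)-\{\mathbf M_0(u')-\mathbf M(u)\}|\le K\epsilon_\eta(w+z)+s\xi_n. \tag{B.4}
$$

Here $1\le\xi_n=O_p(1)$, and $\xi_n$ does not depend on the candidate, $H$, $u$, $w$ or $\eta$.

Now choose $t^*$ with $c(t^*)=\eta+2w$. In the two cases of Lemma 1 we have $v=\sigma$, $u=c(t)\pm w\le\eta+3w$ and $u'=\chi(u\mp w)$. The difference $M_0(u')-M_0\{\chi(u)\}$ has sign $\mp$ and absolute value at least $w/K$. The difference $M_0\{\chi(u)\}-M(u)$ vanishes for $u\le\eta$, and is $O(w^2)$ for $u\le\eta+3w$ by the tangent extension.

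Take $w=K_1(\epsilon_\eta z+s\xi_n)$, with $K_1$ large and then $\eta_0$ small. Since $z\le K\eta$, we have $w\le\eta$ for all candidates with probability tending to one. Then (B.4) verifies both sign conditions of Lemma 1. It follows that $|\hat H_\theta-c|\le w$ on $[0,t^*]$, and so $\hat H_\theta(t^*)>\eta$.

Finally, apply (B.4) to the admissible continuation of $\hat H_\theta$. Since $u'=\rho_v^0\chi(u/\rho_v)+O(w)$, this gives (B.2). ∎

### B.3 A local expansion over the whole follow-up

Now let $F$ be known. Write $\bar f(u)=f\{\zeta(u)\}/r_0\{\zeta(u)\}$ for the conditional density of $Q_0$. For bounded measurable $g$, put

$$
\dot q(x)=\int_0^x(D-\sigma_0)r_0\,dt,\qquad \mathcal Ig(x)=r_0(x)g(x)-\sum_{t\le x}\Delta r_0(t)g(t).
$$

If $g$ is Lipschitz with $g(0)=0$, then $\mathcal Ig(x)=\int_0^xr_0\,dg$. Define the operator $A$ and the matrix function $B$ by stacking, over $v=0,1$,

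$$
A_vg(u)=E\big[\kappa_v\tilde X\bar f(u)\,\mathcal Ig\{\zeta(u)\}\big],
$$

$$
B_v(u)=-E\Big[\kappa_v\tilde X\Big(\bar f(u)\dot q\{\zeta(u)\},\ \ ue^{\gamma_0^TX}F'(ue^{\gamma_0^TX})X^T\Big)\Big].
$$

By (C3), $\zeta(u)$ is almost surely not a switch time. Dominated convergence then shows that $a$ and $B$ are continuous, and that $Ag$ is continuous when $g$ is. Also $B(0)=0$. A superscript $\flat$ selects the first coordinate of block $\sigma_0$.

**Lemma 3.** *The operator $A^\flat$ has a bounded inverse on the bounded measurable functions on $[0,\tau^+]$. Put $\Pi x=x-A(A^\flat)^{-1}x^\flat$ and $g_{n,y}=(A^\flat)^{-1}(Z_n+By)^\flat$. If $\beta_0\ne0$, then uniformly over $\theta=\theta_0+sy$ with $y$ in a bounded set,*

$$
\begin{aligned}
\sup_{t\le\tau}|\hat H_\theta(t)-t-sg_{n,y}(t)|&=o_p(s),\\
\sup_{u<\hat H_\theta(\tau)}|\Psi_n(u;\theta,\hat H_\theta)-s\,\Pi(Z_n+By)(u)|&=o_p(s).
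\end{aligned}\tag{B.5}
$$

*If $\beta_0=0$, the same holds at $y=0$.*

*Proof.* First suppose $\beta_0\ne0$, so that $\sigma=\sigma_0$ for large $n$.

*Step 1: invertibility.* For $\alpha>0$, let

$$
e_\alpha=\sup_{u\le\tau^+}E\big[(1+J)I\{D(0)=\sigma_0,S\le u\}e^{-\alpha\{u-\zeta(u)\}}\big].
$$

If $D(0)=\sigma_0$ and $S<u$, the path spends positive time at the higher hazard before $\zeta(u)$, so $\zeta(u)<u$. The event $\{D(0)=\sigma_0,S=u\}$ is null by (C3). The expectation is therefore continuous in $u$ and decreases to zero as $\alpha\to\infty$. Dini's theorem gives $e_\alpha\to0$.

Splitting on $S>u$ and $S\le u$ gives $A^\flat g=ag+\mathcal Vg$, where $\mathcal Vg(u)$ involves $g$ only on $[0,\zeta(u)]$. In the norm $\sup_ue^{-\alpha u}|g(u)|$, the operator $\mathcal V$ has norm at most $Ke_\alpha$. Let $a_0=\min a>0$. For large $\alpha$, a Neumann series inverts $A^\flat$. It does so both on the bounded measurable functions and on the space $C_0$ of continuous functions vanishing at zero.

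*Step 2: expansion at a Lipschitz function.* Fix $\tau_1\in(\tau,\tau^+)$ and a Lipschitz $g\in C_0$, and put $c(t)=t+sg(t)$. Let $y_1$ be the first coordinate of $y$. Then $Q(\beta,c)=q_n(T)$, where

$$
q_n=q+s(y_1\dot q+\mathcal Ig)+O(s^2).
$$

For large $n$, $q_n$ has slope at least $1/2$. Also $q_n-q=O(s)$ uniformly over paths.

Take any sequences $u_n\to u$ in $[0,\tau_1]$ and $y_n\to y$. Almost surely, $r_0$ is constant and $f$ is continuous near $\zeta(u)$. Hence

$$
s^{-1}\int_{\zeta(u_n)}^{q_n^{-1}(u_n)}f(t)\,dt\ \longrightarrow\ -\bar f(u)\,(y_1\dot q+\mathcal Ig)\{\zeta(u)\},
$$

and the left side is bounded. We may therefore take expectations against $\kappa_v\tilde X$. Convergence along all such sequences to a continuous limit is uniform convergence. Together with (E) and a Taylor expansion in $\gamma$, this gives, uniformly in $u\le\tau_1$ and $y$,

$$
\Psi_n(u;\theta,c)=s(Z_n+By-Ag)(u)+o_p(s). \tag{B.6}
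$$

The fact (E) applies here because $Q(\beta,c)$ is a linear combination of four fixed variables: $T$, $g(T)$, and the integrals of $I(D\ne\sigma_0)$ up to $T$ against $dt$ and $dg$.

*Step 3: subjects near a given level.* Fix $\varepsilon>0$ and put $w(t)=\varepsilon se^{\alpha t}$. With the constant of (B.1), let

$$
\mathcal E_u=\{|Q(\beta,c)-u|\le K(1+J)w(T)\}.
$$

If $|H-c|\le w$, the indicators of $Q(\beta,H)\le u$ and $Q(\beta,c)\le u$ agree outside $\mathcal E_u$. We claim that, uniformly in $u\le\tau_1$ and $y$,

$$
\mathbb P_n(\mathcal E_u)\le Kw(\tau^+)+o_p(s), \tag{B.7}
$$

$$
\mathbb P_n\{\mathcal E_u,\ D(0)=\sigma_0,\ S<T\}\le Ke_\alpha w(u)+o_p(s), \tag{B.8}
$$

with $K$ independent of $g$, $\varepsilon$ and $\alpha$.

Given $(V,X,D)$, the event $\mathcal E_u$ confines $T$ to an interval of length at most $K(1+J)w(\tau^+)$. With (C2) and (E), this proves (B.7).

Along $u_n\to u$, the permitted values of $T$ shrink to $\zeta(u)$. Their length is thus at most $K(1+J)\varepsilon s\{e^{\alpha\zeta(u)}+o(1)\}$. They can exceed $S$ for infinitely many $n$ only if $S\le\zeta(u)\le u$. The reverse Fatou lemma, with a multiple of $1+J$ as dominating variable, bounds the probability of the event in (B.8) by $Ke_\alpha w(u)+o(s)$. Applying (E) proves (B.8).

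*Step 4: comparison.* Fix $\alpha$ so large that (B.8), multiplied by a bound on the weights, is at most $a_0w(u)/2+o_p(s)$.

The functions $A^\flat g$, with $g\in C_0$ Lipschitz, are dense in $C_0$. By (C5), the limit of $Z_n^\flat$ is tight in $C_0$. Hence there is a finite set of such $g$ with the following property. For large $n$, with probability at least $1-\varepsilon$, every $y$ under consideration has a $g$ in the set with

$$
\|(Z_n+By)^\flat-A^\flat g\|_\infty\le a_0\varepsilon/4. \tag{B.9}
$$

The bounds (B.6)–(B.8) hold simultaneously over this finite set.

For the selected $g$, take $H_\pm=c\pm w$, which are strictly increasing for large $n$. Consider either case of Lemma 1, with $u=c(t)\pm w(t)$. Up to a uniform $o_p(s)$ error, $\psi_n(u;\theta,H)$ is the sum of three terms:

1. The value $\psi_n(u;\theta,c)$. By (B.6) and (B.9), its absolute value is at most $a_0w(t)/4$.
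2. The change among adherers on passing from $c$ to $H$. Their event changes from $\{c(T)\le u\}$ to $\{T\le t\}$, so by (E) this term is $\mp a(t)w(t)$.
3. The change among switchers. By (B.8), its absolute value is at most $a_0w(t)/2$.

The second term determines the sign. Lemma 1 gives $|\hat H_\theta-c|\le w$ on $[0,\tau]$ for all $y$, with probability at least $1-\varepsilon-o(1)$.

By (B.9), $\|g-g_{n,y}\|_\infty=O(\varepsilon)$. Together with (B.6) and (B.7), this bounds both suprema in (B.5) by $O(\varepsilon s)+o_p(s)$. The constant does not depend on $\varepsilon$, which is arbitrary. This proves (B.5).

Finally, suppose $\beta_0=0$ and $y=0$. Then $r\equiv1$, and every subject has $Q=H(T-)$. The same proof applies with everyone counted as an adherer and with $\mathcal V=0$. The function $a(t)$ is replaced by $E\{\kappa_{\sigma_0}f(t)\}$, which is continuous by (C3) and is at least $a(t)$ by (A.1). ∎

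### B.4 Proofs of the theorems

*Proof of Theorem 1.* Let $d=|\theta-\theta_0|$, and put

$$
\mu(\gamma)=E(I_{\mathcal C}e^{\gamma^TX}),\qquad\bar\mu(\gamma)=E(I_{\mathcal C}\tilde Xe^{\gamma^TX})/\mu(\gamma).
$$

For each fixed value of $\sigma$, the expression in square brackets in (B.2) is three times continuously differentiable in $(u,\theta)$. It vanishes when $u=0$ and when $\theta=\theta_0$. It therefore equals $ub_v+O(u^2d)$, where

$$
b_v=\mu(\gamma)\big\{e^{(\beta_0-\beta)(v-\sigma)}\bar\mu(\gamma_0)-\bar\mu(\gamma)\big\}.
$$

By (C1), $\log\mu$ is strongly convex on the parameter set, so $|b_\sigma|\ge|\gamma-\gamma_0|/K$. The first coordinate of $b_{1-\sigma}$ has absolute value at least $|\beta-\beta_0|/K$. Thus $|b_0|+|b_1|\ge d/K$.

Since $\chi$ is the identity at $\gamma_0$, we have $N\le K|\gamma-\gamma_0|$, and so $z\le K\eta d$. Integrating (B.2) over $[0,\eta]$ gives, with probability tending to one and for all $\theta\in\Theta$,

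$$
L_n(\theta)^{1/2}\ge\eta^{3/2}\{K^{-1}-K(\eta+\epsilon_\eta)\}d-Ks\xi_n .
$$

Fixing $\eta$ small enough, we obtain

$$
L_n(\theta)^{1/2}\ge|\theta-\theta_0|/K-Ks\xi_n. \tag{B.10}
$$

Lemma 3 at $y=0$ gives $L_n(\theta_0)=O_p(s^2)$. Hence $L_n(\hat\theta)=O_p(s^2)$, and (B.10) proves the theorem. ∎

*Proof of Theorem 2.* Put $\Gamma=\Pi B$. By Lemma 3, uniformly over bounded $y$,

$$
nL_n(\theta_0+sy)=\int_0^\tau|\Pi Z_n+\Gamma y|^2\,du+o_p(1).
$$

The matrix $\Sigma=\int_0^\tau\Gamma^T\Gamma\,du$ is nonsingular. Otherwise the integral would be constant along some nonzero direction $y$, and a large multiple of $y$ would contradict (B.10).

By Theorem 1, $\hat y=n^{1/2}(\hat\theta-\theta_0)$ is bounded in probability. It nearly minimizes a strictly convex quadratic, so

$$
\hat y=-\Sigma^{-1}\int_0^\tau\Gamma^T\,\Pi Z_n\,du+o_p(1). \tag{B.11}
$$

Define $\Omega$ as the covariance matrix of $\Sigma^{-1}\int_0^\tau\Gamma^T\Pi Z\,du$. Lemma 3 also gives, uniformly in $t\le\tau$,

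$$
n^{1/2}\{\hat\Lambda(t)-\Lambda_0(t)\}=e^{-\beta_0\sigma_0}\{g_{n,\hat y}(t)-\sigma_0\hat y_1t\}+o_p(1).
$$

Both expansions are bounded linear maps of $Z_n$, up to $o_p(1)$. The theorem follows from (C5).

For the bootstrap, note that the proofs use the sampling only through (E), (C4), and the asymptotic tightness of $Z_n$ with continuous limits. These properties also hold for the resampled data, by the assumption in Section 2.7 and the bootstrap theorem for Donsker classes (van der Vaart and Wellner, 1996, Theorem 3.6.1). The same expansions therefore hold with $Z_n^*$ in place of $Z_n$. Subtracting the two sets of expansions proves the claim in Section 2.7. ∎

*Proof of Theorem 3.* Apply Lemma 2 with $\eta=(\log n)^{-4}$. Its proof used neither (C3) nor (C5). By assumption, $\epsilon_\eta\le K\eta$.

At $(\beta_0,F_0)$, the function $\chi$ is the identity and $z=0$. The criterion (5) is therefore $O_p(s)$ there, and hence also at $(\tilde\beta,\tilde F)$. For the latter candidate, put

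$$
d=|\tilde\beta-\beta_0|,\qquad\phi(u)=\rho^0\chi(u/\rho)-\chi(u).
$$

Write $\|\cdot\|$ for the supremum over $[0,\eta]$. Since $M=M_0\circ\chi$, and $M_0'$ is bounded below near zero, (B.2) gives

$$
\|\phi\|\le K\eta^2(d+|\tilde\beta|\eta N)+O_p(s). \tag{B.12}
$$

We bound both terms on the right by derivatives of $\phi$. First, $\chi'(0)=1$ gives $\phi'(0)=\rho^0/\rho-1$, so $d\le K\|\phi'\|$. Second,

$$
\phi''(u)=\rho^0\rho^{-2}\chi''(u/\rho)-\chi''(u).
$$

Since $\rho\ge1$ and $N\le K$, this implies $N\le\|\phi''\|+N/\rho+Kd$. As $\rho=e^{|\tilde\beta|}$, it follows that $|\tilde\beta|N\le K(\|\phi''\|+d)$. Thus (B.12) becomes

$$
\|\phi\|\le K(\eta^2\|\phi'\|+\eta^3\|\phi''\|)+O_p(s). \tag{B.13}
$$

The members of $\mathcal F$ are analytic and uniformly bounded on the complex disc $|u|<\nu_1$, and they vanish at zero. The function $F_0$ has an analytic inverse near zero. Hence $\chi=F_0^{-1}\circ\tilde F$ and $\phi$, restricted to $[0,\eta]$, extend to uniformly bounded analytic functions on a fixed disc.

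Let $k=\lceil\log n/\log\log n\rceil$. By Cauchy's estimates, the Taylor polynomial of degree $k$ approximates $\phi$ and its first two derivatives on $[0,\eta]$ to within $Kk^2(K\eta)^{k-1}$. This is at most $n^{-2}$ for large $n$.

Markov's inequality for polynomials states that $\|P'\|\le2k^2\|P\|/\eta$ when $P$ has degree at most $k$. Consequently,

$$
\|\phi'\|\le Kk^2\eta^{-1}(\|\phi\|+n^{-2}),\qquad\|\phi''\|\le Kk^4\eta^{-2}(\|\phi\|+n^{-2}).
$$

Substituting in (B.13) gives $\|\phi\|\le K\eta k^4\|\phi\|+O_p(s)$. Since $\eta k^4\to0$, we conclude that $\|\phi\|=O_p(s)$. Therefore

$$
d\le K\|\phi'\|=O_p(sk^2/\eta)=O_p\{n^{-1/2}(\log n)^6\}.\qquad∎
$$
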